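\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}_r}
\newcommand{\Mtwo}{\mathbb{M}_{\mathrm{sym}}^{2\times2}}
\newcommand{\Mthree}{\mathbb{M}_{\mathrm{sym}}^{3\times3}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\gd}{\gamma_d}
\newcommand{\gn}{\gamma_n}
\newcommand{\Gd}{\Gamma_d}
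\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}_r}
\newcommand{\AKL}{\mathcal{A}_{KL}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[Dynamic perfectly plastic plates]{A short proof of existence and regularity for dynamic perfectly plastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gidoni, Maggiani and Scala on existence, uniqueness and Sobolev regularity of the stress in the dynamics of a perfectly plastic plate. A solution is obtained as the limit of one family of ordinary differential equations. Its spatial regularity is then read off the flow rule, by comparing the stress with its own averages. The argument also shows that the solution is Lipschitz in time when the horizontal load varies, and that the transverse derivative of the stress is square integrable up to the boundary.
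\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (MSC2020):} 74C05, 74K20, 35B65.

\section{Introduction}

The subject of this paper is the model for the motion of a thin elastoplastic plate that Maggiani and Mora \cite{MM} obtained from three-dimensional Prandtl--Reuss plasticity. Gidoni, Maggiani and Scala \cite[Theorem 5.1]{GMS} proved that the model has a solution under horizontal and vertical loads, that the stress and the vertical displacement are unique, and that the stress and the vertical velocity are locally of class $H^1$. Our purpose is to prove this theorem by a simpler method, which also strengthens the conclusion.

Local $H^1$ estimates for the stress in perfect plasticity go back to Seregin \cite{Ser} in statics and to Bensoussan and Frehse \cite{BF} for quasistatic evolutions. Quasistatic plates were treated by Demyanov \cite{Dem} and by Davoli and Mora \cite{DM15}. A pressure dependent yield criterion is considered in \cite{BM}, and smooth, positively curved yield surfaces in \cite{BGM}, which also covers dynamics. The established method is to regularize the problem and to bound the space derivatives of the regularized stress uniformly. Here the estimates are proved on the solution itself.

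\subsubsection*{Formulation of the model}
The plate occupies $\Om=\om\times I$, where $\om\subset\R^2$ and $I=(-\frac12,\frac12)$. The unknowns are a Kirchhoff--Love displacement $u$, an elastic strain $e$ and a plastic strain $p$. Formally, they satisfy
\begin{gather*}
Eu=e+p,\qquad \sigma=\mathbb C_re,\qquad \sigma\in K_r,\qquad \sigma:\dot p=\max_{\theta\in K_r}\theta:\dot p,\\
-\dv\bar\sigma=f,\qquad \ddot u_3-\tfrac1{12}\dv\dv\hat\sigma=g .
\end{gather*}
Here $K_r$ is the von Mises ellipsoid, $\bar\sigma$ and $\hat\sigma$ are the stretching and bending components of the stress, and $f,g$ are the horizontal and vertical loads. A displacement $w$ is imposed on one part of the lateral boundary, and the other part is free. Since $p$ is in general a measure, the Dirichlet condition and the flow rule have to be relaxed; see Definition \ref{def:sol}.

\subsubsection*{Main result}
Theorem \ref{thm:main} provides a solution that is Lipschitz continuous in time and satisfies, for every open set $\om'\subset\subset\om$ and $\alpha=1,2$,
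\[
\sup_{t\in[0,T]}\Big(\|D_\alpha\sigma(t)\|_{L^2(\om'\times I)}+\|D_3\sigma(t)\|_{L^2(\Om)}+\|\nabla\dot u_3(t)\|_{L^2(\om)}\Big)<+\infty .
\]
The fields $\sigma$ and $u_3$ are unique. In \cite{GMS} Lipschitz continuity is obtained when $f$ is independent of time, and the last two estimates are stated in the interior. We make explicit three compatibility conditions on the data that are used in \cite{GMS} without being listed. Remark \ref{rem:comp} shows that none of them can be omitted.

\subsubsection*{Strategy of the proof}
For existence we penalize the stress constraint and add a small inertial term, using the same parameter for both. The resulting system is an ordinary differential equation with a Lipschitz right-hand side. Only its energy and the energy of its time derivative need to be estimated.

Regularity rests on one consequence of the flow rule. If $\sigma+\xi$ exceeds the yield constraint by at most $\lambda$, then the work of $\xi$ on $\dot p$ is at most $C\lambda$. We take for $\xi$ an averaged second difference of $\sigma$ at scale $h$, corrected so as to respect the equations of motion. Across the thickness the correction is of order $h^2$. In a horizontal direction it is of order $h$ times the local oscillation of $\sigma$, but averaging pushes $\sigma$ into the ellipsoid by the square of that oscillation. In both cases $\lambda=O(h^2)$, and this is the rate needed to bound the difference quotients of $\sigma$ in $L^2$.

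\subsubsection*{Comparison with earlier proofs}
The proof in \cite{GMS} takes three successive limits: in a time step, in the truncation level of a Norton--Hoff potential, and in the exponent of that potential. Estimates on the space derivatives are carried through the last two. We take one limit, and we never differentiate an approximate stress in space.

Several ingredients are borrowed. The penalization is Perzyna's, used for existence by Suquet \cite{Suq}, and the added inertia is a regularization of Voigt type. The Cauchy--Lipschitz theorem already replaces time discretization in the appendix of \cite{BGM}. The two inequalities that we combine in Lemma \ref{lem:approx} have counterparts at different stages of \cite{GMS}, and our uniqueness argument is the standard one given there. Curvature of the yield surface is also what absorbs the cut-off terms in \cite{BF,DM15,GMS,BGM}, and Lemma \ref{lem:L} is a compact form of the integrations by parts made in those papers. Testing a variational inequality with a smoothing of its solution that respects the constraint is an idea of Brezis and Stampacchia \cite{BS}, and averaged difference quotients are familiar from \cite{BBM}. The new point is the construction of the comparison stresses in Section \ref{sec:reg}. Apart from standard functional analysis, we use only the two basic properties of the stress--strain duality recalled in Proposition \ref{prop:dual}, on which \cite{GMS} relies as well.

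\medbreak
Sections \ref{sec:math} and \ref{sec:mech} fix the notation and the mechanical setting. A solution is constructed in Section \ref{sec:ex}, and its stress is estimated in Section \ref{sec:reg}. Section \ref{sec:main} contains the main theorem and two remarks on its hypotheses.

\section{Mathematical preliminaries and notation}\label{sec:math}

\subsubsection*{Conventions}
The set $\om$ is open, bounded and connected, with boundary of class $C^2$. The boundary is the disjoint union of two relatively open sets $\gd\neq\emptyset$ and $\gn$ and of their two common endpoints. We set $\Gd:=\gd\times I$, denote the outer normal by $\nu$, and write $x=(x',x_3)$.

A function on $\om$ is also regarded as a function on $\Om$ independent of $x_3$. The scalar product and the norm of $L^2(\Om)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Matrices in $\Mtwo$ are identified with matrices in $\Mthree$ whose third row and column vanish, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. Constants $C$ may depend on the data, but not on $t$ or on the parameters $\eps$ and $h$ introduced below.

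\subsubsection*{Kirchhoff--Love displacements}
We refer to \cite{Tem} for the space $BD(\Om)$ of functions $u\in L^1(\Om;\R^3)$ whose symmetric gradient $Eu$ is a bounded measure. Let
\begin{gather*}
KL(\Om):=\{u\in BD(\Om):(Eu)_{i3}=0,\ i=1,2,3\},\\
W:=H^1(\Om;\R^3)\cap KL(\Om),\qquad V:=\{\phi\in W:\phi=0\text{ on }\Gd\}.
\end{gather*}
For $u\in KL(\Om)$ the component $u_3$ is independent of $x_3$, and $(u_1,u_2)=\bar u-x_3\nabla u_3$ with $\bar u,\nabla u_3\in BD(\om)$. Since $BD(\om)$ embeds in $L^2(\om;\R^2)$,
\begin{equation}\label{embed}
\|u\|+\|u_3\|_{H^1(\om)}\le C\|u\|_{BD}\qquad\text{for }u\in KL(\Om).
\end{equation}
We also use the Korn--Poincar\'e inequalities
\begin{equation}\label{korn}
\|\phi\|_{BD}\le C\|E\phi\|_{L^1},\qquad \|\phi\|_{H^1}\le C\|E\phi\|\qquad\text{for }\phi\in V.
\end{equation}

\subsubsection*{Time derivatives}
An absolutely continuous map with values in the dual of a separable Banach space has a weak$^*$ derivative at almost every time \cite[Theorem 7.1]{DDM}. As usual, time derivatives and Sobolev spaces of maps with values in $BD(\Om)$, or in the space $M_b$ of bounded measures, are understood in this sense. In particular, Lipschitz maps are of class $H^1$.

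\section{Mechanical preliminaries}\label{sec:mech}

\subsubsection*{Elasticity and yield criterion}
The elasticity tensor $\mathbb C_r$ is a symmetric positive definite operator on $\Mtwo$, with inverse $\A$. Given $\alpha_0>0$, we set
\[
|\xi|_r^2:=|\xi|^2-\tfrac13(\tr\xi)^2,\qquad K_r:=\{\xi\in\Mtwo:|\xi|_r\le\alpha_0\}.
\]
The norm $|\cdot|_r$ comes from a scalar product, and $|\xi|/\sqrt3\le|\xi|_r\le|\xi|$. Let $\KK$ be the set of fields in $L^2(\Om;\Mtwo)$ with values in $K_r$ almost everywhere. The dissipation of a measure $p\in M_b(\Om\cup\Gd;\Mtwo)$ is
\[
\HH_r(p):=\int_{\Om\cup\Gd}H_r\Big(\frac{dp}{d|p|}\Big)\,d|p|,\qquad H_r(\xi):=\max_{\theta\in K_r}\theta:\xi .
\]

\subsubsection*{Admissible triples}
For $w\in W$, the class $\AKL(w)$ consists of the triples $(u,e,p)$ in $KL(\Om)\times L^2(\Om;\Mtwo)\times M_b(\Om\cup\Gd;\Mtwo)$ such that
\begin{equation}\label{adm}
Eu=e+p\quad\text{in }\Om,\qquad p=(w-u)\odot\nu\,\HH^2\quad\text{on }\Gd .
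\end{equation}
The requirement $p_{i3}=0$ on $\Gd$ amounts to $u_3=w_3$ on $\gd$. By Green's formula in $BD(\Om)$, \eqref{adm} is equivalent to
\begin{equation}\label{green}
\int_{\Om\cup\Gd}\theta:dp=\langle\theta,Ew-e\rangle-\langle\dv\theta,u-w\rangle
\end{equation}
for all smooth $\Mthree$-valued $\theta$ with compact support in $\Om\cup\Gd$. Differentiating \eqref{green} in time, we see that an absolutely continuous curve with $(u,e,p)(t)\in\AKL(w(t))$ satisfies $(\dot u,\dot e,\dot p)(t)\in\AKL(\dot w(t))$ for a.e.\ $t$.

\subsubsection*{Admissible stresses}
For $\theta\in L^2(\Om;\Mtwo)$ we define
\[
\bar\theta:=\int_I\theta\,dx_3,\qquad\hat\theta:=12\int_Ix_3\theta\,dx_3,\qquad
\Div\theta:=\big(\dv\bar\theta,\tfrac1{12}\dv\dv\hat\theta\big).
\]
Then
\begin{equation}\label{moments}
\langle\theta,E\phi\rangle=\langle\bar\theta,E\bar\phi\rangle-\tfrac1{12}\langle\hat\theta,D^2\phi_3\rangle\qquad\text{for }\phi\in W.
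\end{equation}
We denote by $\Theta$ the space of all $\theta\in L^\infty(\Om;\Mtwo)$ such that $\Div\theta\in L^2(\om;\R^3)$ and
\begin{equation}\label{theta}
\langle\theta,E\phi\rangle+\langle\Div\theta,\phi\rangle=0\qquad\text{for every }\phi\in V.
\end{equation}
This is the weak form of the homogeneous Neumann conditions on $\gn$. In \cite{GMS} the space $\Theta$ is called $\Theta(\gn,0,0)$.

\subsubsection*{Stress--strain duality}
The product of a stress and a plastic strain is the pairing $\langle\theta,p\rangle_r$ of Davoli and Mora \cite[Section 7]{DM13}. We need it only for $\theta\in\Theta$, in which case \eqref{parts} below may be taken as its definition.

\begin{proposition}[{\cite[Proposition 3.5]{DM15}, \cite[Proposition 7.8]{DM13}}]\label{prop:dual}
Let $w\in W$, $(u,e,p)\in\AKL(w)$ and $\theta\in\Theta$. Then
\begin{equation}\label{parts}
\langle\theta,p\rangle_r=\langle\theta,Ew-e\rangle-\langle\Div\theta,u-w\rangle .
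\end{equation}
If moreover $\theta\in\KK$, then
\begin{equation}\label{hill}
\langle\theta,p\rangle_r\le\HH_r(p).
\end{equation}
\end{proposition}

Formula \eqref{parts} is the cited integration by parts formula with weight $1$ and zero Neumann data.

A smooth $K_r$-valued field $\theta$ with compact support in $\Om\cup\Gd$ belongs to $\Theta$. For such a field the right-hand sides of \eqref{green} and \eqref{parts} agree, by one integration by parts and because $u_3=w_3$ on $\gd$. Now $\HH_r(p)$ is the total variation of $p$ for the norm $H_r$, so it is the supremum of $\int\theta:dp$ over these fields. Choosing a countable family $\mathcal D\subset\Theta\cap\KK$ that is uniformly dense among them, we obtain, for all admissible triples,
\begin{equation}\label{sup}
\HH_r(p)=\sup_{\theta\in\mathcal D}\langle\theta,p\rangle_r .
\end{equation}

\section{The dynamic evolution problem: existence}\label{sec:ex}

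From now on $T>0$ is fixed and the data satisfy the following assumptions.
\begin{itemize}
\item[(H1)] $w\in W^{2,1}([0,T];W)$ and $w_3\in W^{3,1}([0,T];L^2(\om))$.
\item[(H2)] $f(t)\in L^2(\om;\R^2)$ for every $t$, and $g\in W^{1,1}([0,T];L^2(\om))$. There exist $\gamma>0$ and $\varrho\in W^{2,\infty}([0,T];L^\infty(\Om;\Mtwo))$ such that, for every $t$,
\[
-\Div\varrho(t)=(f(t),g(t)),\qquad|\varrho(t)|_r\le\alpha_0(1-\gamma).
\]
Moreover, $t\mapsto\|\varrho(t)\|_{W^{2,\infty}(U\times I)}$ is integrable for every open set $U\subset\subset\om$.
\item[(H3)] $u_0,v_0\in W$, and $\sigma_0\in\Theta\cap\KK\cap H^1(\Om;\Mtwo)$ satisfies $-\Div\sigma_0=(f(0),g(0))$.
\item[(H4)] $u_0-w(0)\in V$, $v_0-\dot w(0)\in V$, and $\langle\bar\varrho(t),E\phi\rangle=\langle f(t),\bar\phi\rangle$ for all $\phi\in V$ and all $t$.
\end{itemize}
Assumptions (H1)--(H3) follow from those listed in \cite{GMS}, and (H4) collects the compatibility conditions. The last of these says that $\bar\varrho(t)\nu=0$ on $\gn$. We put $e_0:=\A\sigma_0$ and $p_0:=Eu_0-e_0\in L^2(\Om;\Mtwo)$.

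\begin{definition}\label{def:sol}
A \emph{dynamic evolution} is an absolutely continuous map
\[
(u,e,p):[0,T]\to KL(\Om)\times L^2(\Om;\Mtwo)\times M_b(\Om\cup\Gd;\Mtwo)
\]
with $u_3\in W^{2,1}([0,T];L^2(\om))$, $(u,e,p)(0)=(u_0,e_0,p_0)$ and $\dot u_3(0)=(v_0)_3$, which satisfies:
\begin{itemize}
\item[(i)] \emph{kinematic admissibility:} $(u,e,p)(t)\in\AKL(w(t))$ for every $t$;
\item[(ii)] \emph{constitutive law:} $\sigma(t):=\mathbb C_re(t)$;
\item[(iii)] \emph{equations of motion:} $-\dv\bar\sigma(t)=f(t)$ for every $t$, and for a.e.\ $t$
\[
\ddot u_3(t)-\tfrac1{12}\dv\dv\hat\sigma(t)=g(t),\qquad\sigma(t)\in\Theta;
\]
\item[(iv)] \emph{stress constraint:} $\sigma(t)\in\KK$ for every $t$;
\item[(v)] \emph{flow rule:} $\HH_r(\dot p(t))=\langle\sigma(t),\dot p(t)\rangle_r$ for a.e.\ $t$.
\end{itemize}
\end{definition}

Let $\Pi$ be the Euclidean projection of $\Mtwo$ onto $K_r$. For $\eps\in(0,1)$ we endow $V$ with the scalar product
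\[
(z,\phi)_\eps:=\langle z_3,\phi_3\rangle+\eps\langle Ez,E\phi\rangle,
\]
for which it is complete by \eqref{korn}. In the approximate problem the unknown $z$ stands for $\dot u-\dot w$.

\begin{lemma}\label{lem:approx}
For every $\eps\in(0,1)$ there exists $(\sigma,z)\in W^{2,1}([0,T];L^2(\Om;\Mtwo)\times V)$ such that $\sigma(0)=\sigma_0$, $z(0)=z_0:=v_0-\dot w(0)$, and
\begin{gather}
\A\dot\sigma+q=Ez+E\dot w,\qquad\text{where }q:=\tfrac1\eps(\sigma-\Pi\sigma),\label{ode1}\\
(\dot z,\phi)_\eps+\langle\sigma-\bar\varrho,E\phi\rangle=\langle g-\ddot w_3,\phi_3\rangle\qquad\text{for every }\phi\in V.\label{ode2}
\end{gather}
At every time it satisfies
\begin{equation}\label{apriori}
\|\dot\sigma\|^2+\|\dot z_3\|^2+\eps\|E\dot z\|^2+\eps\|q\|^2+\|z\|_{BD}\le C .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Existence.} By the Riesz theorem, \eqref{ode2} can be solved for $\dot z$. The system is then an ordinary differential equation in $L^2(\Om;\Mtwo)\times V$, whose right-hand side is globally Lipschitz in the unknown and continuous in $t$. It therefore has a $C^1$ solution on $[0,T]$. Along this solution $q$ is Lipschitz in time and the right-hand side is absolutely continuous, so the solution is of class $W^{2,1}$.

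\medbreak\noindent\textit{Step 2: Energy.} Set
\[
\tau:=\sigma-\bar\varrho,\qquad F:=E\dot w-\A\dot{\bar\varrho},\qquad G:=g-\ddot w_3,\qquad N(\tau,z)^2:=\langle\A\tau,\tau\rangle+(z,z)_\eps .
\]
The maps $F$ and $G$ are of class $W^{1,1}$ with values in $L^2$. Testing \eqref{ode1} with $\tau$ and \eqref{ode2} with $z$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}N(\tau,z)^2+\langle q,\tau\rangle=\langle F,\tau\rangle+\langle G,z_3\rangle .
\end{equation}
We have $q:(\Pi\sigma-\theta)\ge0$ for all $\theta\in K_r$. Where $q\ne0$ we may take $\theta=\bar\varrho+\gamma\alpha_0q/|q|$, by (H2). Since $\sigma=\Pi\sigma+\eps q$, this yields
\[
q:\tau\ge\eps|q|^2+\gamma\alpha_0|q| .
\]
In particular $\langle q,\tau\rangle\ge0$, and \eqref{energy} implies $N(\tau,z)\le C$. Let $m:=\max_{[0,T]}N(\dot\tau,\dot z)$. Reading \eqref{energy} at a fixed time, we now find
\begin{equation}\label{qbound}
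\eps\|q\|^2+\gamma\alpha_0\|q\|_{L^1}\le\langle q,\tau\rangle\le C(1+m).
\end{equation}

\medbreak\noindent\textit{Step 3: Energy of the time derivative.} Since $\sigma_0\in\KK$, we have $q(0)=0$ and $\A\dot\sigma(0)=Ev_0$. By (H3) and (H4), equation \eqref{ode2} at $t=0$ reduces to $(\dot z(0),\phi)_\eps=-\langle\ddot w_3(0),\phi_3\rangle$. Hence $N(\dot\tau(0),\dot z(0))\le C$.

We differentiate the system in time and test it with $(\dot\tau,\dot z)$:
\[
\frac12\frac d{dt}N(\dot\tau,\dot z)^2+\langle\dot q,\dot\sigma\rangle=\langle\dot F,\dot\tau\rangle+\langle\dot G,\dot z_3\rangle+\langle\dot q,\dot{\bar\varrho}\rangle .
\]
Here $\langle\dot q,\dot\sigma\rangle\ge0$, because $\mathrm{Id}-\Pi$ is monotone. By (H2) and \eqref{qbound},
\[
\int_0^t\langle\dot q,\dot{\bar\varrho}\rangle\,ds=\langle q(t),\dot{\bar\varrho}(t)\rangle-\int_0^t\langle q,\ddot{\bar\varrho}\rangle\,ds\le C(1+m).
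\]
Integration in time thus gives $m^2\le C(1+m)$, so that $m\le C$. Finally, \eqref{qbound} and \eqref{ode1} bound $Ez$ in $L^1$, and \eqref{apriori} follows from \eqref{korn}.
\end{proof}

\begin{proposition}\label{prop:ex}
There exists a dynamic evolution such that $(u,e,p)$ is Lipschitz continuous in time and $u_3\in W^{2,\infty}([0,T];L^2(\om))$. It satisfies
\begin{equation}\label{velocity}
\sup_{t\in[0,T]}\|\dot u_3(t)\|_{H^1(\om)}\le C.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Passage to the limit.} Let $\sigma^\eps,z^\eps,q^\eps$ be given by Lemma \ref{lem:approx}. By \eqref{apriori} and \eqref{embed}, along a sequence $\eps\to0$ we have the weak$^*$ convergences
\[
\sigma^\eps\wto\sigma\ \text{ and }\ z_3^\eps\wto z_3\ \text{ in }W^{1,\infty}([0,T];L^2),\qquad z^\eps\wto z\ \text{ in }L^\infty([0,T];L^2).
\]
Set $u^\eps(t):=u_0+\int_0^t(z^\eps+\dot w)\,ds$ and $u(t):=u_0+\int_0^t(z+\dot w)\,ds$. For every $t$, the functions $\sigma^\eps(t)$, $z_3^\eps(t)$ and $u^\eps(t)$ converge weakly in $L^2$ to $\sigma(t)$, $z_3(t)$ and $u(t)$.

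The maps $u^\eps$ are equi-Lipschitz with values in $KL(\Om)$, so $u$ is Lipschitz with values in $KL(\Om)$. By \eqref{embed} and \eqref{apriori}, both $z^\eps_3(t)$ and $u_3^\eps(t)$ are bounded in $H^1(\om)$, uniformly in $t$. The first bound gives \eqref{velocity}. The second gives $u_3(t)=w_3(t)$ on $\gd$, because $u^\eps(t)-w(t)\in V$.

Let $e:=\A\sigma$ and define $p$ by \eqref{adm}. Then (i), (ii) and the initial conditions hold, and $p$ is Lipschitz by the continuity of the trace in $BD(\Om)$. Since $\|\sigma^\eps-\Pi\sigma^\eps\|^2=\eps^2\|q^\eps\|^2\le C\eps$ and $\KK$ is weakly closed, (iv) holds. Since $\eps\|E\dot z^\eps\|\le C\sqrt\eps$, the limit of \eqref{ode2} is, for a.e.\ $t$,
\begin{equation}\label{motion}
\langle\dot z_3,\phi_3\rangle+\langle\sigma-\bar\varrho,E\phi\rangle=\langle g-\ddot w_3,\phi_3\rangle\qquad\text{for every }\phi\in V.
\end{equation}
In view of (H4) and \eqref{moments}, this gives (iii) for a.e.\ $t$. The equation $\dv(\bar\sigma-\bar\varrho)=0$ extends to every $t$ by continuity.

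\medbreak\noindent\textit{Step 2: Flow rule.} Let $j^\eps:=\langle q^\eps,\sigma^\eps-\sigma\rangle$, which is nonnegative by (iv). We express $q^\eps$ by \eqref{ode1}, and we test the difference of \eqref{ode2} and \eqref{motion} with $z^\eps$. This gives
\begin{align*}
j^\eps={}&-\frac12\frac d{dt}\Big(\langle\A(\sigma^\eps-\sigma),\sigma^\eps-\sigma\rangle+\|z_3^\eps-z_3\|^2+\eps\|Ez^\eps\|^2\Big)\\
&+\langle E\dot w-\dot e,\sigma^\eps-\sigma\rangle-\langle\dot z_3^\eps-\dot z_3,z_3\rangle .
\end{align*}
The bracket is nonnegative and equals $\eps\|Ez_0\|^2$ at $t=0$. The time integrals of the last two terms tend to zero by weak convergence. Hence $\int_0^Tj^\eps\,dt\to0$.

Fix $\theta\in\mathcal D$. Since $\langle q^\eps,\theta-\sigma^\eps\rangle\le0$, it follows from \eqref{ode1} and \eqref{theta} that
\[
\langle\theta-\sigma,E\dot w-\A\dot\sigma^\eps\rangle-\langle\Div(\theta-\sigma),z^\eps\rangle=\langle q^\eps,\theta-\sigma\rangle\le j^\eps .
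\]
We integrate over any measurable set $B\subset[0,T]$ on which $\|\Div\sigma(t)\|$ is bounded, and let $\eps\to0$. By \eqref{parts} the result is $\int_B\langle\theta-\sigma,\dot p\rangle_r\,dt\le0$. Thus, for a.e.\ $t$, we have $\langle\theta,\dot p\rangle_r\le\langle\sigma,\dot p\rangle_r$ for all $\theta$ in the countable set $\mathcal D$. Now \eqref{sup} and \eqref{hill} give (v).
\end{proof}

\section{The dynamic evolution problem: regularity}\label{sec:reg}

In this section $(u,e,p)$ is the evolution of Proposition \ref{prop:ex}. In particular,
\begin{equation}\label{lip}
\|\dot\sigma(t)\|+\|\ddot u_3(t)\|+\HH_r(\dot p(t))\le C\qquad\text{for a.e.\ }t.
\end{equation}
The flow rule is used only through the next lemma.

\begin{lemma}\label{lem:comp}
For a.e.\ $t$ the following holds. Let $\xi\in L^\infty(\Om;\Mtwo)$ be such that $\bar\xi$ and $\hat\xi$ have compact support in $\om$ and $\Div\xi=(0,0,k)$ with $k\in L^2(\om)$. If $\lambda\ge0$ and $|\sigma(t)+\xi|_r\le\alpha_0(1+\lambda)$ a.e.\ in $\Om$, then
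\[
-\langle\A\dot\sigma(t),\xi\rangle-\langle k,\dot u_3(t)\rangle\le C\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{moments} and the compactness of the supports, $\langle\xi,E\phi\rangle=-\langle k,\phi_3\rangle$ for all $\phi\in W$. Hence $\xi\in\Theta$, the terms containing $\dot w$ cancel in \eqref{parts}, and the quantity to be estimated equals $\langle\xi,\dot p\rangle_r$. We apply \eqref{hill} to $(\sigma+\xi)/(1+\lambda)$ and use (v):
\[
\langle\xi,\dot p\rangle_r\le(1+\lambda)\HH_r(\dot p)-\langle\sigma,\dot p\rangle_r=\lambda\HH_r(\dot p)\le C\lambda .\qedhere
\]
\end{proof}

We begin with the transverse direction, where no cut-off function is needed.

\begin{proposition}\label{prop:vert}
For every $t\in[0,T]$ we have $\|D_3\sigma(t)\|_{L^2(\Om)}\le C$.
\end{proposition}

\begin{proof}
For $0<h<\frac12$ let $d(x):=\sigma(x',x_3+h)-\sigma(x)$ if $-\frac12<x_3<\frac12-h$, and $d(x):=0$ otherwise. On $\Om$ define
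\[
\eta(x):=d(x)-d(x',x_3-h),\qquad \xi:=\tfrac12(\eta-x_3\hat\eta).
\]
Both $\sigma(x)+d(x)$ and $\sigma(x)-d(x',x_3-h)$ are values of $\sigma$, so their midpoint $\sigma+\frac12\eta$ lies in $K_r$. Moreover $\bar\eta=0$, and
\[
\hat\eta=-12h\int_Id\,dx_3=-12h\Big(\int_{1/2-h}^{1/2}\sigma\,dx_3-\int_{-1/2}^{-1/2+h}\sigma\,dx_3\Big),
\]
whence $|\hat\eta|_r\le24\alpha_0h^2$. Thus $\bar\xi=\hat\xi=0$ and $|\sigma+\xi|_r\le\alpha_0(1+6h^2)$. A change of variables, Lemma \ref{lem:comp} and \eqref{lip} give
\[
\frac12\frac d{dt}\langle\A d,d\rangle=-\langle\A\dot\sigma,\eta\rangle=-2\langle\A\dot\sigma,\xi\rangle-\langle\A\dot\sigma,x_3\hat\eta\rangle\le Ch^2 .
\]
Since $\|d(0)\|\le h\|D_3\sigma_0\|$, we conclude that $\|d(t)\|\le Ch$ for all $t$ and $h$.
\end{proof}

In the horizontal directions we need a localized second derivative that is compatible with both equations of motion. Fix a unit vector $a\in\R^2$, write $\partial:=a\cdot\nabla$, and let $\zeta\in C_c^\infty(\om)$. For an $\Mtwo$-valued distribution $\tau$ on $\om$ we set
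\begin{equation}\label{defL}
L\tau:=\partial^2(\zeta\tau)-2a\odot\partial(\tau\nabla\zeta)+(\tau:D^2\zeta)\,a\otimes a .
\end{equation}

\begin{lemma}\label{lem:L}
If $\dv\tau=0$, then $\dv L\tau=0$. For arbitrary $\tau$,
\[
\dv\dv L\tau=\partial^2(\zeta\dv\dv\tau).
\]
\end{lemma}

\begin{proof}
Let $y:=\dv\tau$. The divergences of the three terms in \eqref{defL} are
\[
\partial^2(\zeta y+\tau\nabla\zeta),\qquad-\partial^2(\tau\nabla\zeta)-a\,\partial(y\cdot\nabla\zeta+\tau:D^2\zeta),\qquad a\,\partial(\tau:D^2\zeta).
\]
Therefore $\dv L\tau=\partial^2(\zeta y)-a\,\partial(y\cdot\nabla\zeta)$, which vanishes if $y=0$. The divergence of this expression is $\partial^2(\zeta\dv y)$.
\end{proof}

\begin{proposition}\label{prop:hor}
For every open set $\om'\subset\subset\om$ there exists $C(\om')$ such that
\[
\|D_\alpha\sigma(t)\|_{L^2(\om'\times I)}\le C(\om')\qquad\text{for all }t\in[0,T]\text{ and }\alpha=1,2.
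\]
\end{proposition}

\begin{proof}
Choose $\varphi\in C_c^\infty(\om)$ with $0\le\varphi\le\frac12$ and $\varphi=\frac12$ on $\om'$, and let $\zeta:=\varphi^2$. Let $a$ be the $\alpha$-th coordinate vector. Fix an open set $U$ with $\supp\varphi\subset U\subset\subset\om$, and let $0<2h<\min\{1,\dist(\supp\varphi,\partial U)\}$. Functions are extended by zero outside $\om$; only their values over $U$ will matter. Constants may now depend on $\varphi$ and $U$.

We write $\fint$ for the mean over $s\in(-h,h)$, and set
\begin{gather*}
\delta_sy(x):=y(x'+sa,x_3)-y(x),\qquad\Delta_hy:=\fint\delta_sy\,ds,\qquad R[y]:=\frac12\fint\delta_s\zeta\,\delta_sy\,ds,\\
\OO^2:=\fint|\delta_s\sigma|_r^2\,ds,\qquad\kappa(t):=1+\|\varrho(t)\|_{W^{2,\infty}(U\times I)}.
\end{gather*}
The operator $\Delta_h$ is symmetric in $L^2$, and $\kappa\in L^1(0,T)$ by (H2). Taylor's formula gives $|\Delta_h\zeta|\le Ch^2$ and $|\delta_s\zeta|\le C(h\varphi+h^2)$ for $|s|\le h$. Since $\sigma$ is bounded and \eqref{velocity} holds,
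\begin{equation}\label{R}
|R[\sigma]|\le C(h\varphi\OO+h^2),\qquad\|R[\dot u_3]\|\le Ch^2 .
\end{equation}

\medbreak\noindent\textit{Step 1: The comparison stress.} Consider the convolution operator
\[
Qy(x):=\fint\tfrac12(h-|s|)^2\,y(x'+sa,x_3)\,ds .
\]
It satisfies $\|Qy\|_{L^\infty}\le h^2\|y\|_{L^\infty}$. Integration by parts in $s$ shows that, for locally integrable $y$ and in the sense of distributions,
\begin{equation}\label{Q}
Q\partial y=\fint\sgn(s)(h-|s|)\,\delta_sy\,ds,\qquad Q\partial^2y=\Delta_hy .
\end{equation}
For a.e.\ $t$ we define
\[
\xi:=QL(\sigma-\varrho),
\]
where $x_3$ is a parameter. This field is supported in a compact subset of $U$ with respect to $x'$. By (iii) and (H2), $\Div(\sigma-\varrho)=(0,0,\ddot u_3)$. Both $Q$ and $L$ commute with taking moments in $x_3$, and $Q$ commutes with derivatives. Hence Lemma \ref{lem:L} and \eqref{Q} give
\begin{equation}\label{divxi}
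\Div\xi=\big(0,0,\Delta_h(\zeta\ddot u_3)\big).
\end{equation}

We claim that
\begin{equation}\label{expand}
\xi=\zeta\Delta_h\sigma+\chi,\qquad\text{with}\quad|\chi|\le C(h\varphi\OO+\kappa h^2).
\end{equation}
Indeed, $|QL\varrho|\le C\kappa h^2$. The three terms of $QL\sigma$ are handled by \eqref{Q}, \eqref{R} and the boundedness of $\sigma$:
\begin{gather*}
Q\partial^2(\zeta\sigma)=\Delta_h(\zeta\sigma)=\zeta\Delta_h\sigma+2R[\sigma]+\sigma\Delta_h\zeta,\\
|Q\partial(\sigma\nabla\zeta)|\le h\fint|\delta_s(\sigma\nabla\zeta)|\,ds\le Ch(\varphi\OO+h),\qquad|Q(\sigma:D^2\zeta)|\le Ch^2 .
\end{gather*}
In the second line we used $|\nabla\zeta|\le C\varphi$ and $|\delta_s\nabla\zeta|\le Ch$.

\medbreak\noindent\textit{Step 2: The stress constraint.} Since $|\cdot|_r$ comes from a scalar product and $0\le\zeta\le\frac14$,
\begin{equation}\label{convex}
|\sigma+\zeta\delta_s\sigma|_r^2=(1-\zeta)|\sigma|_r^2+\zeta|\sigma+\delta_s\sigma|_r^2-\zeta(1-\zeta)|\delta_s\sigma|_r^2\le\alpha_0^2-\tfrac12\zeta|\delta_s\sigma|_r^2 .
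\end{equation}
Averaging in $s$ and using Jensen's inequality, we get $|\sigma+\zeta\Delta_h\sigma|_r^2\le\alpha_0^2-\frac12\varphi^2\OO^2$. By \eqref{expand} and Young's inequality,
\[
|\sigma+\xi|_r\le\alpha_0-\frac{\varphi^2\OO^2}{4\alpha_0}+Ch\varphi\OO+C\kappa h^2\le\alpha_0(1+C\kappa h^2).
\]
Lemma \ref{lem:comp} therefore applies. With \eqref{divxi} and the symmetry of $\Delta_h$, it gives for a.e.\ $t$
\begin{equation}\label{key}
-\langle\A\dot\sigma,\zeta\Delta_h\sigma+\chi\rangle-\langle\ddot u_3,\zeta\Delta_h\dot u_3\rangle\le C\kappa h^2 .
\end{equation}

\medbreak\noindent\textit{Step 3: Conclusion.} Consider the Lipschitz function of time
\[
\EE:=\frac14\int_\Om\zeta\fint\big(\A\delta_s\sigma:\delta_s\sigma+|\delta_s\dot u_3|^2\big)\,ds\,dx .
\]
We have $\|\varphi\OO\|^2\le C\EE$, and $\EE(0)\le Ch^2$ because $\sigma_0$ and $(v_0)_3$ are of class $H^1$. For $y_1,y_2\in L^2(\Om)$, the change of variables $(x',s)\mapsto(x'+sa,-s)$ shows that
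\[
\frac12\int_\Om\zeta\fint\delta_sy_1\,\delta_sy_2\,ds\,dx
=-\int_\Om y_1\fint\big(\zeta+\tfrac12\delta_s\zeta\big)\delta_sy_2\,ds\,dx
=-\langle y_1,\zeta\Delta_hy_2+R[y_2]\rangle .
\]
We use this identity componentwise, then \eqref{key}, and then \eqref{lip}, \eqref{R} and \eqref{expand}:
\begin{align*}
\dot\EE&=-\langle\A\dot\sigma,\zeta\Delta_h\sigma+R[\sigma]\rangle-\langle\ddot u_3,\zeta\Delta_h\dot u_3+R[\dot u_3]\rangle\\
&\le C\kappa h^2+\langle\A\dot\sigma,\chi-R[\sigma]\rangle-\langle\ddot u_3,R[\dot u_3]\rangle\\
&\le C\kappa h^2+Ch\|\varphi\OO\|\le C\kappa h^2+\EE .
\end{align*}
Gronwall's lemma yields $\EE(t)\le Ch^2$ for every $t$. Consequently, for every $t$ and every small $h$ there is $s\in(h/2,h)$ such that $\|\delta_s\sigma(t)\|_{L^2(\om'\times I)}\le Cs$. The difference quotients of $\sigma(t)$ are thus bounded in $L^2(\om'\times I)$ along a sequence $s\to0$, by a constant independent of $t$. This proves the proposition.
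\end{proof}

\section{Existence and regularity result}\label{sec:main}

We can now state the main theorem, which contains \cite[Theorem 5.1]{GMS}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)}. There exists a dynamic evolution, in the sense of Definition \ref{def:sol}, such that
\begin{gather*}
(u,e,p)\in \mathrm{Lip}\big([0,T];KL(\Om)\times L^2(\Om;\Mtwo)\times M_b(\Om\cup\Gd;\Mtwo)\big),\\
u_3\in W^{2,\infty}([0,T];L^2(\om)).
\end{gather*}
All dynamic evolutions have the same stress $\sigma$ and the same vertical displacement $u_3$. These satisfy the following estimates:
\begin{itemize}
\item for every open set $\om'\subset\subset\om$ there is a constant $C_1(\om')$ such that, for $\alpha=1,2$,
\[
\sup_{t\in[0,T]}\|D_\alpha\sigma(t)\|_{L^2(\om'\times I)}\le C_1(\om');
\]
\item there are constants $C_2$ and $C_3$ such that
\[
\sup_{t\in[0,T]}\|D_3\sigma(t)\|_{L^2(\Om)}\le C_2,\qquad\sup_{t\in[0,T]}\|\nabla\dot u_3(t)\|_{L^2(\om)}\le C_3 .
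\]
\end{itemize}
\end{theorem}

\begin{proof}
Existence and the estimates are given by Propositions \ref{prop:ex}, \ref{prop:vert} and \ref{prop:hor}. For uniqueness, let $(u^i,e^i,p^i)$, $i=1,2$, be two dynamic evolutions, and set $\tau:=\sigma^1-\sigma^2$ and $y:=\dot u^1_3-\dot u^2_3$. For a.e.\ $t$ we have $\tau\in\Theta$ and $\Div\tau=(0,0,\dot y)$. By (v) and \eqref{hill},
\[
\langle\tau,\dot p^1\rangle_r\ge0\ge\langle\tau,\dot p^2\rangle_r .
\]
Formula \eqref{parts} then gives
\[
\frac12\frac d{dt}\big(\langle\A\tau,\tau\rangle+\|y\|^2\big)=\langle\tau,\dot p^2\rangle_r-\langle\tau,\dot p^1\rangle_r\le0 .
\]
Since $\tau(0)=0$ and $y(0)=0$, both vanish identically. As $u^1(0)=u^2(0)$, also $u_3^1=u_3^2$.
\end{proof}

Two comments on the hypotheses are in order.

\begin{remark}\label{rem:comp}
The conditions (H4) enter \cite{GMS} in the initialization of the discrete scheme and in the step where the work of $f$ is expressed through $\bar\varrho$. Their counterparts are stated explicitly in \cite{BGM}. Neither Theorem \ref{thm:main} nor \cite[Theorem 5.1]{GMS} holds if one of them is simply dropped.

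The condition on $u_0$ is forced by (i) at $t=0$, since $p_0$ does not charge $\Gd$.

Concerning $\bar\varrho$, take $f(t)=(ct,0)$ with $c>0$ small, let $\varrho_{11}=-ctx_1$, and let all other entries of $\varrho$ and all other data vanish. Then (H1)--(H3) hold. However, (iii) and (iv) imply $|\int_\om f\,dx'|\le\sqrt3\,\alpha_0\HH^1(\gd)$, which is false at $t=T$ when $\gd$ is short enough.

Concerning $v_0$, only its third component matters. Let all other data vanish, and suppose that a solution as in Proposition \ref{prop:ex} exists. As $t\to0$ outside a null set, $\sigma(t)\to0$ and $\dot u_3(t)\to(v_0)_3$ strongly in $L^2$, while $\ddot u_3=\frac1{12}\dv\dv\hat\sigma\wto0$ weakly. By (v) and \eqref{parts},
\[
\HH_r(\dot p)=-\langle\sigma,\dot e\rangle-\langle\ddot u_3,\dot u_3\rangle\to0 .
\]
By \eqref{green}, a weak limit point of $(\dot u,\dot e,\dot p)$ is then a triple $(v,\eta,0)\in\AKL(0)$. Hence $(v_0)_3$ is the third component of some $v\in V$.
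\end{remark}

\begin{remark}
The local $H^2$ regularity of $w$ assumed in \cite{GMS} is not needed, because $w$ disappears from the inequality of Lemma \ref{lem:comp}. The strict convexity of $K_r$ is used only once, in \eqref{convex}, and only for the horizontal derivatives of the stress.
\end{remark}

\end{document}
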